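\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\acts}{\curvearrowright}
\newcommand{\cc}{\simeq_{\mathrm{cc}}}
\DeclareMathOperator{\Aff}{Aff}
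\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\SL}{SL}

\title[Amenability as an absorption property]
{Amenability of \Cs-dynamical systems as an absorption property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an action of a second countable exact group on a separable
\Cs-algebra is amenable exactly when one fixed commutative amenable system
maps unitally and equivariantly into its central sequence algebra.
We then construct, for every such group, a strongly self-absorbing amenable
action on $\cO_\infty$, and prove that the actions absorbing it are precisely
the amenable, isometrically shift-absorbing ones.
This solves Suzuki's problem of finding the smallest amenable outer action
on Kirchberg algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Amenable actions on \Cs-algebras go back to Anantharaman-Delaroche \cite{AD}.
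For a long time the known examples owed their amenability to a commutative
algebra in the center. This changed with Suzuki's amenable actions of
non-amenable groups on simple \Cs-algebras \cite{Suz19}.
The foundations for locally compact groups were then laid by
Buss--Echterhoff--Willett \cite{BEW}, Bearden--Crann \cite{BC},
and Ozawa--Suzuki \cite{OS}. Building on them, Gabe and Szab\'o \cite{GS}
classified the amenable, isometrically shift-absorbing actions on
Kirchberg algebras by equivariant Kasparov theory.
For discrete groups these are the amenable, pointwise outer actions.

The structure theory of Kirchberg algebras rests on two absorption theorems,
for $\cO_2$ and for $\cO_\infty$ \cite{KP}.
Szab\'o \cite{SzKP} proved equivariant versions of both for outer actions of
countable amenable groups (see also \cite{GI}, \cite{IM}).
Suzuki \cite{Suz21} extended the $\cO_2$-theorem to countable exact groups,
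which therefore have a largest action on Kirchberg algebras with respect to
tensor products. His $\cO_\infty$-theorem uses a model action which is not
amenable unless the group is. He posed the problem of finding an amenable
model, that is, a \emph{smallest} amenable outer action.
For exact groups with the Haagerup property, an answer is contained in
\cite{GS}. Such groups have an amenable action on $\cO_\infty$ which is
$\KK^G$-equivalent to $\IC$, and classification shows that it is absorbed.
This route is closed for groups that are not K-amenable, such as $\SL_3(\IZ)$,
because none of their amenable actions is $\KK^G$-equivalent to $\IC$
(\cite{OS}, Proposition 6.5).

This article has two main results.
The first says that amenability of an action of an exact group always comes
from a commutative algebra, provided that one looks for it in the
central sequence algebra rather than in the center.
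Fix a compact metrizable \emph{convex} $G$-space $X$ on which $G$ acts amenably.
Then an action on a separable \Cs-algebra is amenable if and only if
$C(X)$ admits a unital equivariant $\ast$-homomorphism into the central sequence
algebra (Theorem \ref{Thm:comm}). Theorem 4.4 of \cite{OS} gives this with
completely positive maps in place of $\ast$-homomorphisms.
The passage to $\ast$-homomorphisms uses the fact, familiar from mean field
theory \cite{Sto}, \cite{RW}, that averages of many commuting copies of an
algebra almost commute. The closest earlier result known to us is due to
Gardella \cite{Gar}, who constructs commutative invariant subalgebras in
\emph{tracial} relative commutants for discrete groups.

The second result solves Suzuki's problem for all second countable exact
groups. There is a strongly self-absorbing amenable action $\delta$ on
$\cO_\infty$ such that an action $\alpha$ on a separable \Cs-algebra is cocycle
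conjugate to $\alpha\otimes\delta$ if and only if $\alpha$ is amenable and
isometrically shift-absorbing (Theorem \ref{Thm:main}).
Thus the two dynamical hypotheses of the Gabe--Szab\'o theorem together form a
single McDuff type condition. The algebra is not assumed to be simple, nuclear,
or unital. The model is built from the Pimsner--Meyer system over $C(X)$ of
\cite{OS}. Convexity of $X$ is used both to prove that the model is strongly
self-absorbing and to embed it in central sequence algebras.

The new ingredients are Theorem \ref{Thm:mean} and Lemma \ref{Lem:Toeplitz}.
Strong self-absorption is derived from the uniqueness theorem of \cite{GS}.
We do not settle the corresponding problem for non-exact groups, where an
amenable model cannot be unital.

\section{Preliminaries}

This section sets up notation and states the results that we quote.

\subsection{Conventions}
Throughout, $G$ is a second countable locally compact group, and $\lambda$ is its
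left regular representation. A $G$-\Cs-algebra is a non-zero \Cs-algebra with a
point-norm continuous action of $G$. Equivariant maps are called $G$-maps.
Tensor products are minimal and carry the diagonal action.
We write $\cc$ for cocycle conjugacy, and say that $\alpha$ \emph{absorbs} $\delta$
if $\alpha\cc\alpha\otimes\delta$.
The closed unit ball of $A$ is denoted by $(A)_1$, and its state space by $\fS(A)$.

A \emph{convex $G$-space} is a non-empty compact metrizable convex subset $X$ of a
locally convex space, equipped with a continuous affine action of $G$.
We denote by $\Aff(X)\subset C(X)$ the space of continuous affine complex valued
functions. It generates $C(X)$, and every state on $\Aff(X)$ is the evaluation at a
unique point of $X$. For a unital separable $G$-\Cs-algebra $A$, the space $\fS(A)$
is a convex $G$-space, and $\Aff(\fS(A))=A$ as ordered $G$-spaces.

\subsection{Central sequence algebras}
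For a $G$-\Cs-algebra $(A,\alpha)$, put $A^\infty:=\ell^\infty(\IN,A)/c_0(\IN,A)$.
When $A$ is separable, Kirchberg's central sequence algebra \cite{Kir} is the
unital \Cs-algebra
\[F_\infty(A):=(A^\infty\cap A')/\{x\in A^\infty: xA=Ax=0\}.\]
The class $[x_n]$ of a bounded central sequence $(x_n)_{n}$ has norm
\begin{equation}\label{eq:norm}
\|[x_n]\|=\sup_{a\in (A)_1}\limsup_{n\to\infty}\|x_na\|.
\end{equation}
The termwise actions on $A^\infty$ and $F_\infty(A)$ are again denoted by $\alpha$.
They need not be continuous. The $G$-continuous elements of $F_\infty(A)$ form a
unital $G$-\Cs-algebra $F_{\infty,\alpha}(A)$.

\begin{Lem}\label{Lem:equi}
Let $(A,\alpha)$ be a $G$-\Cs-algebra. Let $K\subset G$ be compact and let $\ve>0$.
\begin{enumerate}[\upshape(1)]
\item Assume that $A$ is separable. Let $x=[x_n]\in F_{\infty,\alpha}(A)$ and
$a\in (A)_1$. Then for all large $n$,
\[\|(\alpha_g(x_n)-x_n)a\|\leq\|\alpha_g(x)-x\|+\ve\quad\text{for all }g\in K.\]
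\item Assume that $A$ is unital. Let $x\in A^\infty$ be a $G$-continuous element
represented by $(x_n)_n$. Then the same holds with $a=1$.
\end{enumerate}
\end{Lem}
\begin{proof}
In both cases the maps $g\mapsto\alpha_g(x_n)a$, $n\in\IN$, are equicontinuous by
Lemma 2.2 of \cite{Sz18} (see also Lemma 4.3 of \cite{OS}).
For each fixed $g$, the upper limit of the left hand side is at most
$\|\alpha_g(x)-x\|$. Now use the compactness of $K$.
\end{proof}

\subsection{Amenable actions and exact groups}
By Theorem 3.2 of \cite{OS}, an action $\alpha\colon G\acts A$ is amenable if and
only if it has the quasi-central approximation property.
This means that there is a net $(\xi_i)_i$ in the unit ball of $L^2(G,A)$ with
$\|a\xi_i-\xi_ia\|\to0$ for $a\in A$ and
$\ip{\xi_i,\tilde\alpha_g(\xi_i)}\to1$ strictly, uniformly on compact subsets of $G$.
Here $\tilde\alpha$ is the diagonal action.
In particular, amenability survives tensoring with a unital $G$-\Cs-algebra.
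We use the following results.

\begin{Thm}[\cite{OS}]\label{Thm:OS}
Let $(A,\alpha)$ be a $G$-\Cs-algebra.
\begin{enumerate}[\upshape(1)]
\item The group $G$ is exact if and only if it acts amenably on a compact space.
\item If $\alpha$ is amenable, then so is $G\acts\fS(A)$.
If moreover $A$ is unital, then $G$ is exact.
\item Amenability passes to the range of a $G$-conditional expectation.
\item If $A$ is separable and $\alpha$ is amenable, then every unital
$G$-\Cs-algebra admits a unital completely positive $G$-map into
$F_{\infty,\alpha}(A)$.
\item Assume that $A$ is separable and that there is a unital completely positive
$G$-map $C(Y)\to F_{\infty,\alpha}(A)$ for some amenable compact $G$-space $Y$.
Then $\alpha$ is amenable.
\end{enumerate}
\end{Thm}
In \cite{OS}, statement (1) is Proposition 2.5, statement (2) is Proposition 3.5 with
Corollary 3.6, statement (3) is part of Proposition 3.7, and statement (4) is
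Proposition 4.1. Statement (5) is the implication (4) $\Rightarrow$ (1) of
Theorem 4.4 there, applied to the images of the positive type functions which
witness the amenability of $Y$.

Every exact group has an amenable convex $G$-space. Indeed, the amenability of a
compact $G$-space is witnessed by a sequence of positive type functions, so it
passes to a metrizable quotient $Y$. Then $\Prob(Y)=\fS(C(Y))$ is amenable by
Theorem \ref{Thm:OS} (2). This passage to a convex space is due to Higson \cite{Hig}.

\subsection{Isometric shift-absorption}\label{Subsec:isa}
Put $\cH:=L^2(G,\ell^2)$, and equip it with the representation
$u:=\lambda\otimes1$. Let $\cO_\cH$ be the universal unital \Cs-algebra generated
by the range of a linear map $s$ on $\cH$ with
\[s(\xi)^\ast s(\eta)=\ip{\xi,\eta}1\quad\text{for }\xi,\eta\in\cH.\]
It is isomorphic to $\cO_\infty$. We give it the quasi-free action
$s(\xi)\mapsto s(u_g\xi)$.

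\begin{Def}[\cite{GS}]
An action $\alpha$ on a separable \Cs-algebra $A$ is \emph{isometrically
shift-absorbing} if there is a unital $G$-$\ast$-homomorphism
$\cO_\cH\to F_{\infty,\alpha}(A)$.
\end{Def}
For non-trivial $G$ this is equivalent to the original definition, which uses
$L^2(G)$ in place of $\cH$. An action of a countable discrete group on a Kirchberg
algebra is isometrically shift-absorbing if and only if it is pointwise outer.
For both facts see Section 3 of \cite{GS}.

Denote by $(\cO,\gamma)$ the infinite tensor power of the $G$-\Cs-algebra $\cO_\cH$.
For every separable $G$-\Cs-algebra $(A,\alpha)$, the action $\alpha\otimes\gamma$ is
isometrically shift-absorbing. To see this, send $x\in\cO_\cH$ to
$[e_n\otimes x^{(n)}]$, where $(e_n)_n$ is an approximate unit of $A$ and $x^{(n)}$
is the copy of $x$ in the $n$-th factor.

The inclusion $\IC\to\cO_\cH$ is a $\KK^G$-equivalence \cite{Pim}, \cite{Mey}.
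The vacuum state of $\cO_\cH$ is $G$-invariant, so it gives $G$-conditional
expectations of $\cO$ onto the finite tensor powers.
Hence the inductive system defining $\cO$ is admissible in the sense of
Section 2.4 of \cite{MN}. By the Milnor sequence, the inclusion $\IC\to\cO$ is also a
$\KK^G$-equivalence.

\subsection{Strongly self-absorbing actions}
Two unital $G$-$\ast$-homomorphisms $\vp,\psi\colon (B,\beta)\to(C,\sigma)$ are
\emph{approximately $G$-unitarily equivalent} if there are unitaries $w_n\in C$ with
$w_n\vp(b)w_n^\ast\to\psi(b)$ for $b\in B$ and $\|\sigma_g(w_n)-w_n\|\to0$ uniformly on
compact subsets of $G$. We say that $\beta$ has \emph{approximately $G$-inner
half-flip} if the two factor embeddings $B\to B\otimes B$ are equivalent in this sense.

\begin{Thm}[\cite{Sz18}, Section 3; see also \cite{Sz21}, Section 5]\label{Thm:Sz}
Let $(B,\beta)$ be a unital separable $G$-\Cs-algebra with approximately $G$-inner
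half-flip. Then its infinite tensor power $(D,\delta)$ is strongly self-absorbing.
An action $\alpha$ on a separable \Cs-algebra $A$ absorbs $\delta$ if and only if there
is a unital $G$-$\ast$-homomorphism $D\to F_{\infty,\alpha}(A)$.
\end{Thm}

We need the following special case of the unital uniqueness theorem of
Gabe and Szab\'o.

\begin{Thm}[\cite{GS}, Section 5]\label{Thm:GS}
Let $B$ and $C$ be unital Kirchberg algebras with amenable, isometrically
shift-absorbing actions of $G$. If two unital $G$-$\ast$-homomorphisms $B\to C$ have the
same class in $\KK^G(B,C)$, then they are approximately $G$-unitarily equivalent.
\end{Thm}

\section{Commutative subalgebras of central sequence algebras}

In this section $(A,\alpha)$ is a separable $G$-\Cs-algebra, and we abbreviate
$F:=F_{\infty,\alpha}(A)$. We show that positive maps into $F$ can be improved to
$\ast$-homomorphisms.

We start with a reindexation lemma of a standard kind (cf.~\cite{Kir}, \cite{Sz18}).
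We include the proof, since continuity of the action needs some care.

\begin{Lem}\label{Lem:reindex}
Let $(D,\delta)$ be a unital separable $G$-\Cs-algebra which admits a unital
$G$-$\ast$-homomorphism $\psi\colon D\to F^\infty$.
Then for every separable subset $S\subset F$, there is a unital
$G$-$\ast$-homomorphism $D\to F$ whose range commutes with $S$.
\end{Lem}
\begin{proof}
Take a countable dense subgroup $G_0\subset G$, and a countable dense $G_0$-invariant
unital $\ast$-subalgebra $D_0=\{d_1,d_2,\ldots\}$ of $D$ over $\IQ[i]$.
For a map $x$ from $D_0$ into a $G$-\Cs-algebra, consider the expressions
\begin{gather*}
x(d+zd')-x(d)-zx(d'),\quad x(dd')-x(d)x(d'),\quad x(d^\ast)-x(d)^\ast,\\
x(1)-1,\quad x(\delta_g(d))-\alpha_g(x(d)),
\end{gather*}
where $d,d'\in D_0$, $z\in\IQ[i]$, and $g\in G_0$. There are countably many, and we list
them as $R_1(x),R_2(x),\ldots$.
Choose a dense sequence $(a_i)_i$ in $(A)_1$, a dense sequence $(b_i)_i$ in $S$ with
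representatives $b_i=[b_{i,k}]_k$, and an increasing sequence of compact sets $K_k$
which covers $G$.

For $d\in D_0$, represent $\psi(d)$ by a sequence $(x_m(d))_m$ in $F$, and each $x_m(d)$
by a central sequence $(x_{m,n}(d))_n$ in $A$. We may assume that all these elements have
norm at most $\|d\|$.

Fix $k\in\IN$. By Lemma \ref{Lem:equi} (2), applied to the unital $G$-\Cs-algebra $F$,
there is $m$ such that for all $j\leq k$ and $g\in K_k$,
\[\|R_j(x_m)\|<\frac1k,\qquad
\|\alpha_g(x_m(d_j))-x_m(d_j)\|\leq\|\delta_g(d_j)-d_j\|+\frac1k.\]
By \eqref{eq:norm}, Lemma \ref{Lem:equi} (1), and centrality, there is $n$ such that
$y_k:=x_{m,n}$ satisfies, for all $i,j\leq k$ and $g\in K_k$,
\begin{gather}
\|R_j(y_k)a_i\|<\frac1k,\qquad \|[y_k(d_j),a_i]\|+\|[y_k(d_j),b_{i,k}]\|<\frac1k,
\label{eq:alg}\\
\|(\alpha_g(y_k(d_j))-y_k(d_j))a_i\|\leq\|\delta_g(d_j)-d_j\|+\frac2k.\label{eq:cont}
\end{gather}

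Put $\theta(d):=[y_k(d)]_k$ for $d\in D_0$. By \eqref{eq:alg}, this is a contractive unital
$G_0$-equivariant $\ast$-homomorphism into $F_\infty(A)$ whose range commutes with $S$.
Extend it to $D$ by continuity. By \eqref{eq:cont},
\[\|\alpha_g(\theta(d))-\theta(d)\|\leq\|\delta_g(d)-d\|\quad\text{for }g\in G,\ d\in D.\]
Hence $\theta(D)\subset F$. As $G_0$ is dense, $\theta$ is a $G$-map.
\end{proof}

\begin{Lem}\label{Lem:affine}
Let $X$ be a convex $G$-space. Let $B$ be a unital \Cs-algebra with a possibly
discontinuous action of $G$. Let $\Psi\colon\Aff(X)\to B$ be a unital positive $G$-map
whose values commute with each other. Then $\Psi$ extends to a unital
$G$-$\ast$-homomorphism $C(X)\to B$.
\end{Lem}
\begin{proof}
The range of $\Psi$ is self-adjoint, so it generates a commutative \Cs-algebra $C(Z)$.
For $z\in Z$, the state $f\mapsto\Psi(f)(z)$ on $\Aff(X)$ is the evaluation at a point
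$p(z)\in X$. The map $p\colon Z\to X$ is continuous, and $f\mapsto f\circ p$ extends
$\Psi$. This extension is a $G$-map because $\Aff(X)$ generates $C(X)$.
\end{proof}

\begin{Thm}\label{Thm:mean}
Let $X$ be a convex $G$-space. If there is a unital positive $G$-map $\Aff(X)\to F$,
then there is a unital $G$-$\ast$-homomorphism $C(X)\to F$.
\end{Thm}
\begin{proof}
Let $\Phi\colon\Aff(X)\to F$ be the given map. Its range generates a unital separable
$G$-\Cs-subalgebra $D\subset F\subset F^\infty$.
Applying Lemma \ref{Lem:reindex} inductively, we obtain unital
$G$-$\ast$-homomorphisms $\theta_1,\theta_2,\ldots\colon D\to F$ with mutually commuting
ranges. Put
\[\Psi_n:=\frac1n\sum_{j=1}^n\theta_j\circ\Phi\colon\Aff(X)\to F.\]
These are unital positive $G$-maps. For $f,f'\in\Aff(X)$, the cross terms in the
commutator vanish, and so
\[\|[\Psi_n(f),\Psi_n(f')]\|
=\frac1{n^2}\Big\|\sum_{j=1}^n\theta_j([\Phi(f),\Phi(f')])\Big\|
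\leq\frac1n\|[\Phi(f),\Phi(f')]\|.\]
Thus $(\Psi_n)_n$ defines a unital positive $G$-map $\Aff(X)\to F^\infty$ with commuting
values. By Lemma \ref{Lem:affine} it extends to a unital $G$-$\ast$-homomorphism
$C(X)\to F^\infty$. Lemma \ref{Lem:reindex} finishes the proof.
\end{proof}

We can now prove the first main result.

\begin{Thm}\label{Thm:comm}
Let $G$ be exact, and let $(A,\alpha)$ be a separable $G$-\Cs-algebra.
The following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item The action $\alpha$ is amenable.
\item For every convex $G$-space $X$, there is a unital $G$-$\ast$-homomorphism
$C(X)\to F_{\infty,\alpha}(A)$.
\item For some amenable compact $G$-space $X$, there is a unital
$G$-$\ast$-homomorphism $C(X)\to F_{\infty,\alpha}(A)$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) $\Rightarrow$ (2): Theorem \ref{Thm:OS} (4) gives a unital positive $G$-map
$C(X)\to F$. Restrict it to $\Aff(X)$ and apply Theorem \ref{Thm:mean}.

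(2) $\Rightarrow$ (3): An exact group has an amenable convex $G$-space.

(3) $\Rightarrow$ (1): This is Theorem \ref{Thm:OS} (5).
\end{proof}

\begin{Rem}
Convexity cannot be dropped from (2). Let $G$ be a countable non-amenable exact group,
let $X$ be an amenable convex $G$-space, and put $A=C(X)$. As $X$ is connected, every
projection in $F$ is $G$-invariant. For a totally disconnected compact $G$-space $Y$, a
unital $G$-$\ast$-homomorphism $C(Y)\to F$ would therefore produce an invariant state on
$C(Y)$. There is no such state when $Y$ is amenable.
\end{Rem}

Theorem \ref{Thm:mean} also gives a converse to Theorem \ref{Thm:OS} (2) after passing
to the infinite tensor power.

\begin{Cor}\label{Cor:power}
Let $(A,\alpha)$ be a unital separable $G$-\Cs-algebra. The action
$\alpha^{\otimes\infty}$ on $A^{\otimes\infty}$ is amenable if and only if
$G\acts\fS(A)$ is amenable.
\end{Cor}
\begin{proof}
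If $\alpha^{\otimes\infty}$ is amenable, then so is $G\acts\fS(A^{\otimes\infty})$.
Amenability pulls back along the continuous $G$-map
$\fS(A)\ni\vp\mapsto\vp^{\otimes\infty}$.

Conversely, the embeddings of $A$ as the $n$-th tensor factor define a unital
$G$-$\ast$-homomorphism from $A=\Aff(\fS(A))$ to the central sequence algebra of
$A^{\otimes\infty}$. By Theorem \ref{Thm:mean}, the same algebra receives a unital
$G$-$\ast$-homomorphism from $C(\fS(A))$. If $\fS(A)$ is amenable, then
Theorem \ref{Thm:OS} (5) applies.
\end{proof}

\section{Construction of the model action}\label{Sec:model}

From now on $G$ is exact, and we fix an amenable convex $G$-space $X$.
The action on $C(X)$ is written $f\mapsto g.f$.

\subsection{The Pimsner--Meyer system over $X$}
Choose a faithful unital representation $\pi_0$ of $C(X)$ on $\ell^2$ whose range
contains no non-zero compact operator. Define a representation $\pi$ of $C(X)$ on
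$\cH=L^2(G,\ell^2)$ by
\[(\pi(f)\xi)(g):=\pi_0(g^{-1}.f)\xi(g).\]
The pair $(\pi,u)$ is covariant. Consider the $G$-\Cs-correspondence
$\cE:=\cH\otimes C(X)$ over $C(X)$, with left action $\pi\otimes1$ and the diagonal
action of $G$. Let $\cT$ be its Toeplitz--Pimsner algebra \cite{Pim}, with the induced
action. The next statement is Theorem 6.1 of \cite{OS} for $C(X)$; the algebra
constructed in its proof, following Meyer \cite{Mey}, is $\cT$.

\begin{Thm}[\cite{Mey}, \cite{OS}]\label{Thm:PM}
The algebra $\cT$ is a unital Kirchberg algebra, the action $G\acts\cT$ is amenable,
and the unital inclusion $C(X)\to\cT$ is a $\KK^G$-equivalence.
\end{Thm}

Since $X$ is contractible, the inclusion $\IC\to\cT$ is a non-equivariant
$\KK$-equivalence. So $\cT\cong\cO_\infty$ by the Kirchberg--Phillips theorem \cite{Phi}.

The following lemma is the key to absorption. It produces $\cT$ out of
\emph{commuting} copies of $C(X)$ and $\cO_\cH$. We use a quasi-central approximate
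unit to interpolate between $\pi$ and the central copy of $C(X)$.
Such an interpolation is not multiplicative, but convexity of $X$ turns it into a
$\ast$-homomorphism.

\begin{Lem}\label{Lem:Toeplitz}
There is a unital $G$-$\ast$-homomorphism $\cT\to(C(X)\otimes\cO_\cH)^\infty$.
\end{Lem}
\begin{proof}
Let $t\colon\IK(\cH)\to\cO_\cH$ be the $G$-$\ast$-homomorphism which sends the rank one
operator $\xi\ip{\eta,\cdot\,}$ to $s(\xi)s(\eta)^\ast$. It satisfies
\[t(k)s(\xi)=s(k\xi)\quad\text{for }k\in\IK(\cH),\ \xi\in\cH.\]
Apply Kasparov's lemma (\cite{Kas}, Lemma 1.4) to the ideal $\IK(\cH)$ of the
$G$-\Cs-algebra $\pi(C(X))+\IK(\cH)$. We obtain an approximate unit $(h_n)_n$ of
$\IK(\cH)$, consisting of positive contractions, with
\begin{equation}\label{eq:qc}
\|[h_n,\pi(f)]\|\to0,\qquad\|u_gh_nu_g^\ast-h_n\|\to0
\end{equation}
for $f\in C(X)$ and $g\in G$. The same relations then hold for $h_n^{1/2}$.
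Define $\rho_n\colon\Aff(X)\to C(X)\otimes\cO_\cH$ by
\[\rho_n(f):=1\otimes t\big(h_n^{1/2}\pi(f)h_n^{1/2}\big)+f\otimes(1-t(h_n)).\]
These maps are unital and positive. By \eqref{eq:qc}, they define a $G$-map
\[\rho\colon\Aff(X)\to(C(X)\otimes\cO_\cH)^\infty.\]

We claim that the values of $\rho$ commute. Write $k_n(f):=h_n^{1/2}\pi(f)h_n^{1/2}$.
By \eqref{eq:qc}, for $f,f'\in\Aff(X)$ we have
\[\|k_n(f)k_n(f')-h_n\pi(ff')h_n\|\to0,\qquad\|[k_n(f),h_n]\|\to0.\]
The first relation shows that the first summands of $\rho_n(f)$ and $\rho_n(f')$
asymptotically commute. The second shows that each first summand asymptotically commutes
with each second summand. The second summands commute exactly. This proves the claim.
By Lemma \ref{Lem:affine}, $\rho$ extends to a unital $G$-$\ast$-homomorphism on $C(X)$,
which we also call $\rho$.

Put $S(\xi):=1\otimes s(\xi)$, regarded as a constant sequence.
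For $f\in\Aff(X)$ and $\xi\in\cH$,
\[\rho_n(f)S(\xi)=1\otimes s(k_n(f)\xi)+f\otimes s(\xi-h_n\xi)\to S(\pi(f)\xi),\]
because $h_n\to1$ strongly. Therefore
\begin{equation}\label{eq:cov}
\rho(f)S(\xi)=S(\pi(f)\xi)\quad\text{for all }\xi\in\cH
\end{equation}
whenever $f\in\Aff(X)$. The functions $f\in C(X)$ which satisfy \eqref{eq:cov} form a
closed subalgebra. So \eqref{eq:cov} holds for all $f\in C(X)$.

Now set $\tau(\xi\otimes f):=S(\xi)\rho(f)$. For $\xi,\eta\in\cH$ and $f,f'\in C(X)$,
\begin{gather*}
\tau(\xi\otimes f)^\ast\tau(\eta\otimes f')=\rho(\ip{\xi,\eta}f^\ast f'),\\
\tau(\xi\otimes f)\rho(f')=\tau(\xi\otimes ff'),\qquad
\rho(f')\tau(\xi\otimes f)=\tau(\pi(f')\xi\otimes f).
\end{gather*}
Hence $(\rho,\tau)$ extends to a representation of the correspondence $\cE$, and it is
$G$-equivariant. The universal property of $\cT$ (\cite{BO}, Section 4.6) gives the
required $\ast$-homomorphism.
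\end{proof}

\subsection{Strong self-absorption}
Define
\[(B,\beta):=\cT\otimes(\cO,\gamma),\qquad(D,\delta):=(B,\beta)^{\otimes\infty}.\]
Both $B$ and $D$ are tensor products of countably many copies of $\cO_\infty$.
So they are isomorphic to $\cO_\infty$.

\begin{Prop}\label{Prop:flip}
The action $\beta$ has approximately $G$-inner half-flip.
Consequently $\delta$ is strongly self-absorbing.
\end{Prop}
\begin{proof}
The actions $\beta$ and $\beta\otimes\beta$ are amenable, since they have $\cT$ as a
tensor factor. They are isometrically shift-absorbing, since they have $\cO$ as a tensor
factor. By Theorem \ref{Thm:GS}, it is enough to show that the factor embeddings
$j_1,j_2\colon B\to B\otimes B$ have the same $\KK^G$-class.

The unital inclusion $\iota\colon C(X)\to B$ is the tensor product of $C(X)\to\cT$ and
$\IC\to\cO$. It is therefore a $\KK^G$-equivalence.
Let $p_1,p_2\colon X\times X\to X$ be the coordinate projections. Then
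\[j_i\circ\iota=(\iota\otimes\iota)\circ p_i^\ast\quad\text{for }i=1,2.\]
The $G$-maps $(x,y)\mapsto(1-r)x+ry$, $r\in[0,1]$, form a homotopy from $p_1$ to $p_2$.
Thus $j_1\circ\iota$ and $j_2\circ\iota$ have the same class. As $\iota$ is invertible in
$\KK^G$, so do $j_1$ and $j_2$. The last statement follows from Theorem \ref{Thm:Sz}.
\end{proof}

\section{The absorption theorem}

\subsection{Absorption of the model action}
We keep the notation of Section \ref{Sec:model}.

\begin{Thm}\label{Thm:main}
Let $G$ be a second countable exact group. There is a strongly self-absorbing,
amenable, isometrically shift-absorbing action $\delta\colon G\acts D\cong\cO_\infty$
such that, for every separable $G$-\Cs-algebra $(A,\alpha)$, the following conditions are
equivalent.
\begin{enumerate}[\upshape(1)]
\item The action $\alpha$ is amenable and isometrically shift-absorbing.
\item There is a unital $G$-$\ast$-homomorphism $D\to F_{\infty,\alpha}(A)$.
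\item $\alpha\cc\alpha\otimes\delta$.
\end{enumerate}
Up to cocycle conjugacy, $\delta$ is the only action on a separable \Cs-algebra which
satisfies {\rm(1)} and is absorbed by all actions satisfying {\rm(1)}.
\end{Thm}
\begin{proof}
Let $\delta$ be the action constructed in Section \ref{Sec:model}, and put
$F:=F_{\infty,\alpha}(A)$.

(1) $\Rightarrow$ (2): By Theorem \ref{Thm:comm}, there is a unital
$G$-$\ast$-homomorphism $C(X)\to F$. By isometric shift-absorption and
Lemma \ref{Lem:reindex}, there is a unital $G$-$\ast$-homomorphism $\cO_\cH\to F$ whose
range commutes with the image of $C(X)$. Together they define a unital
$G$-$\ast$-homomorphism $C(X)\otimes\cO_\cH\to F$. Applying it termwise and composing with
the map of Lemma \ref{Lem:Toeplitz}, we get a unital $G$-$\ast$-homomorphism
$\cT\to F^\infty$.

Now Lemma \ref{Lem:reindex} can be applied to both $\cT$ and $\cO_\cH$.
By induction we obtain infinitely many unital $G$-$\ast$-homomorphisms $\cT\to F$ and
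infinitely many $\cO_\cH\to F$, all with mutually commuting ranges.
The $G$-\Cs-algebra $D$ is the tensor product of countably many copies of the nuclear
\Cs-algebras $\cT$ and $\cO_\cH$. So these maps combine to a unital
$G$-$\ast$-homomorphism $D\to F$.

(2) $\Rightarrow$ (1): The algebra $D$ contains both $C(X)$ and $\cO_\cH$ as unital
$G$-\Cs-subalgebras. The first gives amenability by Theorem \ref{Thm:comm}, and the second
gives isometric shift-absorption.

(2) $\Leftrightarrow$ (3): This follows from Proposition \ref{Prop:flip} and
Theorem \ref{Thm:Sz}.

Since $\delta\otimes\delta$ is conjugate to $\delta$, the action $\delta$ itself satisfies
(1). Finally, suppose that $\delta'$ satisfies (1) and is absorbed by all actions
satisfying (1). Then $\delta'\cc\delta'\otimes\delta\cc\delta$.
\end{proof}

In particular, the cocycle conjugacy class of $\delta$ does not depend on the choices of
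$X$ and $\pi_0$. Exactness is necessary for the theorem, by Theorem \ref{Thm:OS} (2).

\subsection{Consequences}
For discrete groups we obtain the answer to the problem raised in \cite{Suz21}.

\begin{Cor}
Let $G$ be a countable exact group. An action of $G$ on a Kirchberg algebra is amenable
and pointwise outer if and only if it absorbs $\delta$.
Thus $\delta$ is the smallest amenable pointwise outer action of $G$ on a Kirchberg
algebra.
\end{Cor}
\begin{proof}
For these actions, pointwise outerness is the same as isometric shift-absorption
(Section \ref{Subsec:isa}). Apply Theorem \ref{Thm:main}.
\end{proof}

Amenability alone, with no outerness or infiniteness assumption, can also be expressed
through the model. It means that $\alpha$ cannot distinguish $\delta$ from the quasi-free
action $\gamma$.

\begin{Cor}
Let $G$ be a second countable exact group. An action $\alpha$ of $G$ on a separable
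\Cs-algebra is amenable if and only if $\alpha\otimes\gamma\cc\alpha\otimes\delta$.
\end{Cor}
\begin{proof}
If $\alpha$ is amenable, then $\alpha\otimes\gamma$ is amenable and isometrically
shift-absorbing. So it absorbs $\delta$. Rearranging tensor factors shows that
$\gamma\otimes\delta$ is conjugate to $\delta$. Hence
\[\alpha\otimes\gamma\cc\alpha\otimes\gamma\otimes\delta\cc\alpha\otimes\delta.\]
Conversely, if $\alpha\otimes\gamma\cc\alpha\otimes\delta$, then $\alpha\otimes\gamma$
absorbs $\delta$, and so it is amenable. The vacuum state gives a $G$-conditional
expectation $A\otimes\cO\to A$. By Theorem \ref{Thm:OS} (3), $\alpha$ is amenable.
\end{proof}

\begin{Rem}
Theorem \ref{Thm:main} applies to $\beta$ and gives
$\beta\cc\beta\otimes\delta\cc\delta$. Hence $(D,\delta)$ is $\KK^G$-equivalent to $C(X)$.
When $G$ is not K-amenable, it is not $\KK^G$-equivalent to $\IC$, by Proposition 6.5 of
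\cite{OS}. So for these groups, unlike in the cases treated in \cite{SzKP} and \cite{GS},
the smallest amenable action is non-trivial in equivariant Kasparov theory.
\end{Rem}

\end{document}
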